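\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\soft}{\widetilde O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}

\title{Fractional iterates and normal forms in several variables in softly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exponential of a formal vector field with nilpotent linear part and the logarithm of a unipotent formal map can be computed in softly linear time, in any fixed number $d\geqslant2$ of variables over a field of characteristic zero. This solves the generalized composition problem in several variables for unipotent maps. We deduce the same bound for Poincar\'e--Dulac and Birkhoff normal forms, with arbitrary resonances. The algorithms are deterministic and need no genericity assumptions.
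\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines, up to logarithmic factors, the arithmetic cost of three basic operations of local dynamics: passing from a vector field to its flow, recovering the vector field from a map, and reducing either of them to a normal form.

\medskip

Let $k$ be a field of characteristic zero, fix $d\geqslant2$, and let $\m$ be the maximal ideal of $\OO:=k[[x_1,\ldots,x_d]]$. The series
\begin{equation}\label{eq:explog}
\exp X=\sum_{j\geqslant0}\frac{X^j}{j!}\,,\qquad
\log\Phi=\sum_{j\geqslant1}(-1)^{j+1}\frac{(\Phi-1)^j}{j}
\end{equation}
define inverse bijections between vector fields $X$ with nilpotent linear part and automorphisms $\Phi$ of $\OO$ with unipotent linear part. In particular, they define the fractional iterates $\Phi^t=\exp(t\log\Phi)$, $t\in k$. Modulo $\m^n$, each of these objects has $\Theta(n^d)$ coefficients. An algorithm is called softly linear if it uses $\soft(n^d):=n^d(\log n)^{O(1)}$ operations in $k$.

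In one variable, the computation of $\Phi^t$ is the generalized composition problem of Brent and Traub~\cite{BT}, who reduced it to ordinary composition of series. Ordinary composition was studied by Brent and Kung, in one variable in~\cite{BK1} and in several variables in~\cite{BK2}. Kinoshita and Li~\cite{KL} found a softly linear algorithm for it in one variable.

In several variables, fast composition alone does not make the formulas~\eqref{eq:explog} efficient. Both series have $\Theta(n)$ relevant terms, so that summing them costs $\soft(n^{d+1})$ even if each term takes softly linear time. Likewise, the classical constructions of normal forms, including the Lie series methods of Hori~\cite{Ho} and Deprit~\cite{De}, run through $\Theta(n)$ stages, one for each degree. To our knowledge, no softly linear algorithm was known for any of these problems for general input and any $d\geqslant2$.

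\medskip

The first main result is that $c(X)f$ can be computed in softly linear time for an \emph{arbitrary} series $c\in k[[z]]$, any $f\in\OO$, and any vector field $X$ with nilpotent linear part, see Theorem~\ref{theor:calculus}. The same holds for $\log\Phi$, see Theorem~\ref{theor:log}, and hence for all fractional iterates of a unipotent map, see Corollary~\ref{cor:explog}.

The proof replaces summation by a change of coordinates. After at most two weighted blow-ups, every nonzero such $X$ becomes equivalent to $r^m\partial/\partial y$, where $r$ and $y$ are two different coordinates. A function of this operator is evaluated by a single multiplication of polynomials. The blow-ups keep the number of variables and increase the required precision only by a constant factor, however degenerate $X$ is. Weighted blow-ups and the flow-box theorem are classical tools, see~\cite{Br,IY}, and the final multiplication is the one used for Taylor shifts in~\cite{ASU}.

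\medskip

The second main result is a softly linear algorithm for a Poincar\'e--Dulac normal form of a vector field or an automorphism with eigenvalues in $k$, together with a normalizing transformation, see Theorem~\ref{theor:normal} and Corollary~\ref{cor:PD}. Arbitrary resonances and Jordan blocks are allowed. The algorithm preserves Hamiltonian structure, so it also yields Birkhoff normal forms, see Corollary~\ref{cor:Birkhoff}. It follows the well-known scheme that doubles the order of normalization at each step, as in the work of Kolmogorov and Bruno. Our contribution is to perform a whole step in softly linear time.

\section{Preliminaries and notation}\label{sec:prel}

The cost of an algorithm is the number of arithmetic operations and zero tests in $k$. We assume $n\geqslant2$. The symbol $\soft$ hides powers of $\log n$, and all constants may depend on $d$. A vector field is a $k$-derivation of $\OO$ that preserves $\m$, and an automorphism is an automorphism of the $k$-algebra $\OO$. Both are specified by their values on $x_1,\ldots,x_d$ and are multiplied as operators on $\OO$. We write $\partial_i$ for $\partial/\partial x_i$.

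We use the following known results.
\begin{itemize}
\item[(a)] Over any commutative ring, polynomials of degree less than $e$ can be multiplied in $O(e\log e\log\log e)$ ring operations~\cite{CK}. By Kronecker substitution, a product in $k[x_1,\ldots,x_d]/(x_1^{e_1},\ldots,x_d^{e_d})$ costs $\soft(e_1\cdots e_d)$ when all $e_i=O(n)$. Newton iteration gives the same bound for the inverse of a unit and for a root of fixed order of an element with constant term $1$.
\item[(b)] Over any commutative ring $A$, given $f,g\in A[x]$ of degree less than $e$, one can compute $f(g)\bmod x^e$ in $e(\log e)^{O(1)}$ ring operations~\cite[Theor.\,1]{KL}. This includes the Taylor shift $f(x+\gamma)$, $\gamma\in A$.
\end{itemize}

We need a consequence of (b) in which one variable may be truncated earlier than the others.

\begin{lemma}\label{lem:comp}
Let $2\leqslant L\leqslant P=O(n)$ and $J:=(x_1^L)+\m^P$. Let $G$ be an automorphism, and if $L<P$, assume that $G(x_1)\in(x_1)$. Given $f\in\OO$ and the $G(x_i)$ modulo $J$, one can compute $G(f)$ and $G^{-1}(f)$ modulo $J$ at cost $\soft(LP^{d-1})$.
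\end{lemma}

\begin{proof}
Call an automorphism admissible if it satisfies the assumption. Admissible automorphisms form a group and preserve $J$. Put $e_1:=L$ and $e_i:=P$ for $i>1$.

Suppose first that $G$ is elementary, that is, it fixes all variables except one, say $x_j$. The ring $\OO/J$ is a quotient of $A[x_j]/(x_j^{e_j})$, where $A:=k[x_i:i\ne j]/(x_i^{e_i}:i\ne j)$. Hence (a) and (b) give $G(f)$ at the required cost. Let $g$ be a polynomial representing $G(x_j)$. Then $G^{-1}(x_j)$ is the unique solution $h\in\m/J$ of
$$
g(x_1,\ldots,x_{j-1},h,x_{j+1},\ldots,x_d)=x_j\,.
$$
Since $\partial_jg(0)\ne0$, Newton iteration from $h=0$ finds it in $O(\log P)$ steps. Each step takes two substitutions of the above kind and one division.

It remains to factor $G$ into a bounded number of admissible elementary automorphisms. Gaussian elimination does this for its linear part, so we may assume that the linear part is the identity. Suppose that $G$ fixes $x_{j+1},\ldots,x_d$, and let $H$ be the elementary automorphism with $H(x_j)=G(x_j)$. Then $H$ and $H^{-1}G$ are admissible and have identity linear part, and $H^{-1}G$ fixes $x_j,\ldots,x_d$. Its values on the variables are computed by the elementary case. Taking $j=d,\ldots,1$ gives the factorization.
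\end{proof}

We regard truncated input series as exact polynomials. A series depending on the input is called \emph{fast} if, for every fixed $C$, it can be computed modulo $\m^{Cn}$ at cost $\soft(n^d)$. We use the same word for series in one variable, and for derivations and automorphisms whose values on the variables are fast.

Sums, products, partial derivatives, inverses of units, powers with exponent $O(n)$, and exact quotients by monomials of degree $O(n)$ preserve fastness. By Lemma~\ref{lem:comp}, so does application of a fast automorphism or its inverse. In algorithms with $O(\log n)$ passes, we truncate all data to one fixed precision $O(n)$ after each pass, so that the constants do not accumulate.

\medskip

The next lemma is the divide-and-conquer principle behind on-line multiplication~\cite{FS,vdH}.

\begin{lemma}\label{lem:solve}
Let $W=\bigoplus_jW_j$, where $j$ runs over an interval of $O(n)$ integers and $\dim W_j=O(n^{d-1})$. Let $T$ be an operator on $W$ with $T(W_j)\subset\bigoplus_{i\geqslant j}W_i$, whose blocks $W_j\to W_j$ are given invertible diagonal matrices. Suppose that for every interval $I$ of $L$ indices, the block $T_I$ from $\bigoplus_{j\in I}W_j$ to itself can be applied at cost $\soft(Ln^{d-1})$. Then an equation $Tu=h$ can be solved at cost $\soft(n^d)$.
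\end{lemma}

\begin{proof}
To solve an equation with matrix $T_I$, solve it recursively on the lower half of $I$. Extend this solution by zero, apply $T_I$, subtract the result from the right-hand side, and solve recursively on the upper half. The recursion has $O(\log n)$ levels, each of total cost $\soft(n^d)$.
\end{proof}

\begin{lemma}\label{lem:Cauchy}
Let $Y$ be a fast derivation of $\OO$ such that $Y(x_2)$ is a unit. Let $g,h,u_0$ be fast, with $u_0$ independent of $x_2$. Then the problem
$$
Y(u)+gu=h\,,\qquad u|_{x_2=0}=u_0
$$
has a unique solution $u\in\OO$, and $u$ is fast.
\end{lemma}

\begin{proof}
After division, we may assume that $Y(x_2)=1$. Write $u=u_0+x_2v$. The equation becomes $Tv=h-(Y+g)u_0$, where $Tv:=(Y+g)(x_2v)$. The operator $T$ preserves every $\m^P$, and
$$
T(x_2^av)=x_2^a\big((a+1)v+x_2(Y+g)v\big)\,.
$$
Grade $\OO/\m^P$ by the exponent of $x_2$. Then $T$ is triangular with nonzero scalar diagonal blocks, which gives existence and uniqueness. For $P=O(n)$, the displayed formula computes a block of length $L$ by $O(1)$ products modulo $(x_2^L)+\m^P$. Thus Lemma~\ref{lem:solve} applies.
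\end{proof}

\medskip

Give the variables integer weights $w_i$ with $1\leqslant w_i\leqslant2d$. Let $f_j$ be the component of weight $j$ of $f\in\OO$, and let $F^a$ be the ideal of all $f$ with $f_j=0$ for $j<a$. Thus $F^a=\OO$ for $a\leqslant0$, and
$$
\m^n\subset F^n\,,\qquad F^{2dn}\subset\m^n\,.
$$
An operator has \emph{order at least $a$} if it maps $F^j$ to $F^{j+a}$ for all $j$. We write $A\equiv_aB$ if $A-B$ has order at least $a$. For two vector fields, or two automorphisms preserving the filtration, this means that $A(x_i)-B(x_i)\in F^{w_i+a}$ for all $i$. A vector field is homogeneous of degree $a$ if its value on each $x_i$ has weight $w_i+a$.

Call a vector field $X$ \emph{positive} if $X\equiv_10$, and an automorphism $\Phi$ \emph{positive} if $\Phi\equiv_11$. The series~\eqref{eq:explog} give inverse bijections between positive vector fields and positive automorphisms, and they respect the relations $\equiv_a$.

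Weights allow us to treat Jordan blocks as terms of higher order, cf.~\cite{KOW}. If the eigenvalues $\lambda_i$ of the linear part of $X$ or $\Phi$ are given in $k$, then after a linear change of variables this linear part sends $x_i$ to $\lambda_ix_i+\sum_{j>i}a_{ij}x_j$. Take $w_i:=d+i-1$. Every nonlinear monomial, and every $x_j$ with $j>i$, has weight greater than $w_i$. Hence
\begin{equation}\label{eq:triang}
X=S+X_+\,,\qquad \Phi=\Phi_+\Lambda\,,
\end{equation}
where $X_+$ and $\Phi_+$ are positive, $S:=\sum\lambda_ix_i\partial_i$, and $\Lambda$ is the automorphism $x_i\mapsto\lambda_ix_i$.

\medskip

Finally, we recall weighted blow-ups. Put $\OO':=k[[r,y_2,\ldots,y_d]]$, with maximal ideal $\m'$. A point $\gamma=(\gamma_2,\ldots,\gamma_d)\in k^{d-1}$ defines a homomorphism
$$
\beta\colon\OO\longrightarrow\OO'\,,\qquad
x_1\longmapsto r^{w_1}\,,\quad x_i\longmapsto r^{w_i}(\gamma_i+y_i)\quad(i\geqslant2)\,.
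$$
We have $\beta(f)=\sum_jr^jf_j(1,\gamma+y)$. The polynomial $f_j(1,\gamma+y)$ has degree at most $j$. It determines $f_j$, because the weight $j$ determines the missing exponent of $x_1$ in each monomial. So $\beta$ is injective and $\beta^{-1}(r^a\OO')=F^a$. Moreover, $f\bmod F^N$ is recovered from $\beta(f)\bmod(\m')^{2N}$. For $N=O(n)$, the conversion in either direction consists of $O(n)$ Taylor shifts in $d-1$ variables, each of cost $\soft(n^{d-1})$. Therefore
\begin{equation}\label{eq:fast}
f\text{ is fast}\quad\Longleftrightarrow\quad\beta(f)\text{ is fast}\,.
\end{equation}

Every positive vector field $X$ has a unique lift $X'$ to $\OO'$ with $X'\beta=\beta X$. Indeed, put $h_i:=r^{-w_i}\beta(X(x_i))$. Evaluated on the variables, this condition reads
\begin{equation}\label{eq:lift}
X'(r)=\frac{rh_1}{w_1}\,,\qquad X'(y_i)=h_i-\frac{w_i}{w_1}(\gamma_i+y_i)h_1\,.
\end{equation}
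By uniqueness, lifting preserves brackets. By~\eqref{eq:fast} and~\eqref{eq:lift}, $X$ is fast if and only if $X'$ is. If $X$ has order at least $m$, then
\begin{equation}\label{eq:liftorder}
X'(r)\in(r^{m+1})\,,\qquad X'(y_i)\in(r^m)\,.
\end{equation}
Hence for positive $X,Z$ and any $c\in k[[z]]$ we have
\begin{equation}\label{eq:natural}
\beta\big(c(X)f\big)=c(X')\beta(f)\,,\qquad \big(c(\ad X)Z\big)'=c(\ad X')Z'\,,
\end{equation}
where the right-hand sides converge $r$-adically.

\section{Functions of a vector field and the logarithm of a map}

Let $X$ be a nonzero positive vector field and let $\sum a_i\partial_i$ be its lowest nonzero homogeneous component, of degree $m\geqslant1$. Put
$$
b_i:=w_1x_1a_i-w_ix_ia_1\,,\qquad 2\leqslant i\leqslant d\,.
$$
We call $X$ \emph{radial} if all $b_i$ vanish. By~\eqref{eq:lift}, we have
\begin{equation}\label{eq:leading}
\frac{X'(r)}{r^{m+1}}\equiv\frac{a_1(1,\gamma+y)}{w_1}\,,\qquad
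\frac{X'(y_i)}{r^m}\equiv\frac{b_i(1,\gamma+y)}{w_1}\pmod r\,.
\end{equation}

Given a nonzero polynomial of degree $O(n)$ in $d-1$ variables, one can find a point where it does not vanish at cost $O(n^d)$. Substitute $0,1,2,\ldots$ for one variable until the result is a nonzero polynomial, and then pass to the next variable. This takes $O(n)$ trials, each of cost $O(n^{d-1})$.

\begin{prop}\label{prop:straight}
Suppose that $X$ is fast and not radial, and that $m=O(n)$. After renumbering $x_2,\ldots,x_d$, one can find at cost $\soft(n^d)$ a point $\gamma$ for which there is a fast automorphism $G$ of $\OO'$ that preserves the ideal $(r)$ and satisfies
$$
G^{-1}X'G=r^m\frac{\partial}{\partial y_2}\,.
$$
\end{prop}

\begin{proof}
We may assume that $b_2\ne0$. Since $b_2$ is weighted homogeneous, we can choose $\gamma$ with $b_2(1,\gamma)\ne0$. The derivation $Y:=r^{-m}X'$ and the series $g:=Y(r)/r$ are defined by~\eqref{eq:liftorder} and are fast. By~\eqref{eq:leading}, $Y(y_2)$ is a unit. Lemma~\ref{lem:Cauchy} gives fast solutions $\eta,s,v_3,\ldots,v_d$ of
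\begin{align*}
Y(\eta)+g\eta&=0\,,& \eta|_{y_2=0}&=1\,,\\
Y(s)&=\eta^m\,,& s|_{y_2=0}&=0\,,\\
Y(v_i)&=0\,,& v_i|_{y_2=0}&=y_i\,.
\end{align*}
Put $\rho:=r\eta$. Then
\begin{equation}\label{eq:coords}
X'(\rho)=0\,,\qquad X'(s)=r^m\eta^m=\rho^m\,,\qquad X'(v_i)=0\,.
\end{equation}
The linear part of $\rho$ is $r$, that of $s$ is a nonzero multiple of $y_2$, and that of $v_i$ is $y_i$ plus a multiple of $y_2$. So the substitution
$$
G\colon(r,y_2,y_3,\ldots,y_d)\longmapsto(\rho,s,v_3,\ldots,v_d)
$$
is a fast automorphism preserving $(r)$. The required identity is~\eqref{eq:coords}.
\end{proof}

\begin{theor}\label{theor:calculus}
Let $X$ and $Z$ be fast positive vector fields, and let $f\in\OO$ and $c\in k[[z]]$ be fast. Then $c(X)f$ and $c(\ad X)Z$ are fast. In particular, $\exp X$ is fast.
\end{theor}

\begin{proof}
Fix $N=O(n)$. We have to compute $c(X)f$ modulo $F^N$ and $c(\ad X)Z$ up to $\equiv_N$. If $X\equiv_N0$, the answers are $c(0)f$ and $c(0)Z$. Otherwise, the lowest component of $X$ has degree $m<N$.

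Suppose first that $X$ is not radial. By~\eqref{eq:fast}, \eqref{eq:natural}, and Proposition~\ref{prop:straight}, it is enough to treat the operator $\Delta:=r^m\partial/\partial y_2$, a fast series $f\in\OO'$, and a fast derivation $Z$ of $\OO'$.

Write $c=\sum c_lz^l$ and $f=\sum\varphi_jy_2^j/j!$, with $\varphi_j$ independent of $y_2$. Then
\begin{equation}\label{eq:conv}
c(\Delta)f=\sum_{j\geqslant0}\Big(\sum_{l\geqslant0}c_lr^{ml}\varphi_{j+l}\Big)\frac{y_2^j}{j!}\,.
\end{equation}
Since $m\geqslant1$, the operator $\Delta$ preserves $(\m')^P$ for every $P$. So to compute~\eqref{eq:conv} modulo $(\m')^P$, we may truncate $f$ modulo this ideal. The inner sum is then the coefficient of $z^{P-1-j}$ in
$$
\Big(\sum_{l<P}c_lr^{ml}z^l\Big)\Big(\sum_{i<P}\varphi_iz^{P-1-i}\Big)\,.
$$
We compute this product over $k[r,y_3,\ldots,y_d]/(r^P,y_3^P,\ldots,y_d^P)$. For $P=O(n)$ it costs $\soft(n^d)$. Thus $c(\Delta)f$ is fast.

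For a derivation $Z$ of $\OO'$, put
$$
\theta_1(Z):=Z(r)\,,\quad \theta_2(Z):=rZ(y_2)-my_2Z(r)\,,\quad \theta_i(Z):=Z(y_i)\ \ (i\geqslant3)\,.
$$
We claim that $\theta_i([\Delta,Z])=\Delta(\theta_i(Z))$ for all $i$. For $i\ne2$, this holds because $\Delta$ kills $r,y_3,\ldots,y_d$. For $i=2$, both sides equal
$$
r\Delta\big(Z(y_2)\big)-mr^mZ(r)-my_2\Delta\big(Z(r)\big)\,.
$$
Consequently $Q:=c(\ad\Delta)Z$ satisfies $\theta_i(Q)=c(\Delta)\theta_i(Z)$, and these series are fast. Since $Q(y_2)=\big(\theta_2(Q)+my_2\theta_1(Q)\big)/r$, the derivation $Q$ is fast. This settles the non-radial case, for every choice of weights.

Now suppose that $X$ is radial. Then $a_1\ne0$, since otherwise all $a_i$ would vanish. Choose $\gamma$ with $\kappa:=a_1(1,\gamma)/w_1\ne0$. By~\eqref{eq:leading},
$$
X'(r)\in r^{m+1}(\kappa+\m')\,,\qquad X'(y_i)\in(r^{m+1})\,.
$$
Give $r$ weight $2$ and each $y_i$ weight $1$. The term $\kappa r^{m+1}\partial/\partial r$ of $X'$ has degree $2m$, and all its other terms have degree at least $2m+1$. So $X'$ is positive. It is not radial, because its polynomial $b_2$ is $-\kappa y_2r^{m+1}$. By~\eqref{eq:liftorder}, $Z'$ is also positive for these weights. The non-radial case, applied in $\OO'$, shows that $c(X')\beta(f)$ and $c(\ad X')Z'$ are fast. We conclude by~\eqref{eq:fast} and~\eqref{eq:natural}.
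\end{proof}

\begin{theor}\label{theor:log}
If $\Phi$ is a fast positive automorphism, then $\log\Phi$ is fast.
\end{theor}

\begin{proof}
Put $X:=\log\Phi$. Suppose that we know a polynomial positive vector field $X_0$ with $X_0\equiv_MX$. Initially, $M=1$ and $X_0=0$. The vector field $Z:=X-X_0$ has order at least $M$, so the terms of $\exp(X_0+Z)$ that contain $Z$ at least twice have order at least $2M$. The usual formula for the differential of the exponential gives
\begin{equation}\label{eq:dexp}
\Phi\exp(-X_0)\equiv_{2M}1+\int_0^1e^{tX_0}Ze^{-tX_0}\,dt=1+\varepsilon(\ad X_0)Z\,,
\end{equation}
where $\varepsilon(z):=(e^z-1)/z$ and the integral is taken termwise.

Let $D$ be the vector field with $D(x_i)=\Phi\big(\exp(-X_0)(x_i)\big)-x_i$. It is positive, and it is fast by Theorem~\ref{theor:calculus} and Lemma~\ref{lem:comp}. Evaluating~\eqref{eq:dexp} on the variables gives $D\equiv_{2M}\varepsilon(\ad X_0)Z$. Hence
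$$
X\equiv_{2M}X_0+c(\ad X_0)D\,,\qquad c(z):=\frac{z}{e^z-1}\,.
$$
By Theorem~\ref{theor:calculus}, the components of degree less than $2M$ of the right-hand side can be computed at cost $\soft(n^d)$ whenever $M=O(n)$. We take their sum as the new $X_0$. Any precision $O(n)$ is reached after $O(\log n)$ passes.
\end{proof}

\begin{corol}\label{cor:explog}
Let $X$ be a vector field with nilpotent linear part, $\Phi$ an automorphism with unipotent linear part, and $f\in\OO$, all given modulo $\m^n$. Let $t\in k$, and let $c\in k[[z]]$ be given modulo $z^{2dn}$. Then
$$
c(X)f\,,\qquad \exp X\,,\qquad \log\Phi\,,\qquad \Phi^t
$$
can be computed modulo $\m^n$ deterministically at cost $\soft(n^d)$.
\end{corol}

\begin{proof}
By~\eqref{eq:triang}, a linear change of variables makes $X$, respectively $\Phi$, positive. In particular, $X^{2dn}$ vanishes on $\OO/\m^n$. So the answers depend only on the given truncations, and we may replace the data by polynomials. Now apply Theorems~\ref{theor:calculus} and~\ref{theor:log} and the formula $\Phi^t=\exp(t\log\Phi)$.
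\end{proof}

\begin{examp}
Let $d=2$, $w_1=w_2=1$, and $\gamma=0$, so that $x_1=r$ and $x_2=ry$.
\begin{itemize}
\item[(i)] For $X=x_1^2\partial_1+(x_1x_2+x_1^2)\partial_2$, we have $X'=r(r\partial_r+\partial_y)$. Proposition~\ref{prop:straight} gives $\rho=re^{-y}$ and $s=1-e^{-y}$. The automorphism $\exp X'$ fixes $\rho$ and sends $s$ to $s+\rho$. Returning to the original variables, we get
$$
(\exp X)(x_1)=\frac{x_1}{1-x_1}\,,\qquad (\exp X)(x_2)=\frac{x_2-x_1\log(1-x_1)}{1-x_1}\,.
$$
\item[(ii)] The field $X=x_1(x_1\partial_1+x_2\partial_2)$ is radial, and $X'=r^2\partial_r$. The second blow-up $r=\sigma^2$, $y=\sigma(1+u)$ turns it into $\frac12\sigma^2\big(\sigma\partial_\sigma-(1+u)\partial_u\big)$. This equals $\rho^2\partial_s$ in the coordinates $\rho=\sigma(1+u)$ and $s=1-(1+u)^2$.
\end{itemize}
\end{examp}

\section{A softly linear algorithm for normal forms}

We first show that a short range of homogeneous components can be processed at a cost nearly proportional to its length.

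\begin{lemma}\label{lem:window}
Let $L\geqslant1$ and $a,b$ be integers with $L,|a|,|b|=O(n)$. Each of the following operations costs $\soft(Ln^{d-1})$:
\begin{itemize}
\item[(i)] multiplication $F^a/F^{a+L}\times F^b/F^{b+L}\to F^{a+b}/F^{a+b+L}$;
\item[(ii)] for $a\geqslant0$, application to $f\in F^a/F^{a+L}$ of a positive automorphism $\Phi$ given up to $\equiv_L$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the blow-up with $\gamma=0$, which only relabels monomials. The class of $f\in F^a$ is represented by $r^{-a}\beta(f)\bmod r^L$. This is a polynomial of degree less than $L$ in $r$ and of degree $O(n)$ in the other variables. This proves~(i).

In~(ii), we may assume that $L\geqslant2$, since $\Phi$ acts trivially when $L=1$. Put $h_i:=r^{-w_i}\beta(\Phi(x_i))$. These series are known modulo $r^L$. By positivity, $h_1\equiv1$ and $h_i\equiv y_i$ modulo $r$ for $i\geqslant2$. Let $\eta:=h_1^{1/w_1}$ be the root with constant term $1$. The formulas
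$$
\Phi'(r):=r\eta\,,\qquad \Phi'(y_i):=h_i\eta^{-w_i}
$$
define an automorphism of $\OO'$ with $\Phi'\beta=\beta\Phi$. Hence
$$
r^{-a}\beta\big(\Phi(f)\big)=\eta^a\,\Phi'\big(r^{-a}\beta(f)\big)\,.
$$
On the left, the coefficient of $r^j$ has degree at most $a+j$. So modulo $r^L$ the left-hand side has total degree less than $P:=a+2L$, and it is enough to compute modulo $(r^L)+(\m')^P$. Since $\Phi'(r)\in(r)$, Lemma~\ref{lem:comp} applies. The factor $\eta^a$ is obtained by repeated squaring.
\end{proof}

Let $S$ and $\Lambda$ be diagonal, as in~\eqref{eq:triang}, while the weights are again arbitrary. We treat vector fields and automorphisms in parallel. A monomial vector field $x^\alpha\partial_i$ is an eigenvector of $\ad S$, and of $\Ad\Lambda\colon U\mapsto\Lambda U\Lambda^{-1}$, with eigenvalues
$$
\textstyle\sum_j\alpha_j\lambda_j-\lambda_i\qquad\text{and}\qquad\lambda^\alpha/\lambda_i\,,
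$$
respectively. It is called \emph{resonant} if this eigenvalue is $0$, respectively $1$. Write $U=U^{\rm res}+U^{\rm nr}$ for the decomposition of a vector field into its resonant and nonresonant terms. Thus $U=U^{\rm res}$ if and only if $U$ commutes with $S$, respectively $\Lambda$.

Let $\g=\prod_{j\geqslant1}\g_j$ be a graded Lie subalgebra of the algebra of positive vector fields, stable under $\ad S$, respectively $\Ad\Lambda$. The main examples are all positive vector fields and the Hamiltonian ones. The set $\exp\g$ is a group by the Baker--Campbell--Hausdorff formula. Since $\ad S$ and $\Ad\Lambda$ are diagonalizable in each degree, $U\in\g$ implies $U^{\rm res},U^{\rm nr}\in\g$.

\begin{theor}\label{theor:normal}
Let $X\in S+\g$, respectively $\Phi\in(\exp\g)\Lambda$, be fast, and let $N=O(n)$. At cost $\soft(n^d)$ one can compute, up to $\equiv_N$, an automorphism $\Psi\in\exp\g$ and a resonant vector field $R\in\g$ such that
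\begin{equation}\label{eq:normal}
\Psi^{-1}X\Psi\equiv_NS+R\,,\qquad\text{respectively}\qquad \Psi^{-1}\Phi\Psi\equiv_N\exp(R)\Lambda\,.
\end{equation}
The algorithm does not depend on $\g$.
\end{theor}

\begin{proof}
We may assume that $N$ is a power of $2$. All operations below respect $\equiv_N$, and we store the data only to this precision. Suppose that~\eqref{eq:normal} holds with $M<N$ in place of $N$. For $M=1$, take $\Psi=1$ and $R=0$. It is enough to pass from $M$ to $2M$ at cost $\soft(n^d)$.

In the case of a vector field, put
$$
B:=S+R\,,\qquad D:=\Psi^{-1}X\Psi-B\,,\qquad T(U):=[U,B]\,.
$$
In the case of an automorphism, put
$$
B:=\exp(R)\Lambda\,,\qquad D:=\log(\Psi^{-1}\Phi\Psi B^{-1})\,,\qquad T(U):=U-BUB^{-1}\,.
$$
In both cases, $D$ belongs to $\g$ and has order at least $M$. It is computed within the required cost by Lemma~\ref{lem:comp} and Theorems~\ref{theor:calculus} and~\ref{theor:log}. For a vector field $U$ of order at least $M$, we have, respectively,
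\begin{equation}\label{eq:step}
\begin{aligned}
e^{-U}(B+D)e^U&\equiv_{2M}B+D-T(U)\,,\\
e^{-U}e^DBe^U=e^{-U}e^De^{BUB^{-1}}B&\equiv_{2M}\exp\big(D-T(U)\big)B\,.
\end{aligned}
\end{equation}

Let $W_j$ be the span of the nonresonant monomial vector fields of degree $j$, and put $W:=\bigoplus_{M\leqslant j<2M}W_j$. Since $R$ is resonant, $T$ commutes with $\ad S$, respectively $\Ad\Lambda$. So, after discarding degrees at least $2M$, it acts on $W$. This action is triangular with respect to the degree. Its diagonal blocks are those of $-\ad S$, respectively $1-\Ad\Lambda$, and these are invertible diagonal matrices. Hence the equation
\begin{equation}\label{eq:homol}
T(U)\equiv_{2M}D^{\rm nr}
\end{equation}
has a unique solution $U\in W$. The operator $T$ also preserves the finite-dimensional space $W\cap\g$ and is injective on it, so $U\in\g$.

Let us check that Lemma~\ref{lem:solve} applies to~\eqref{eq:homol}. The eigenvalues of all relevant monomials can be tabulated at cost $O(n^d)$. Take an interval of degrees $I=[a,a+L)$ and $V\in\bigoplus_{j\in I}W_j$. We need $T(V)(x_i)$ modulo $F^{a+w_i+L}$. For $f\in F^b$, we have
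$$
V(f)=\sum_jV(x_j)\,\partial_jf\,,\qquad V(x_j)\in F^{a+w_j}\,,\quad\partial_jf\in F^{b-w_j}\,.
$$
So Lemma~\ref{lem:window}(i) computes $V(f)\bmod F^{a+b+L}$ from $f\bmod F^{b+L}$ at cost $\soft(Ln^{d-1})$. The same applies to $S+R$, with $a=0$. This deals with $[V,B](x_i)$ in the first case. In the second case, we compute $\exp R$ and the $B^{-1}(x_i)$ once, before solving the equation. Then
$$
(BVB^{-1})(x_i)=\exp(R)\Big(\Lambda\big(V(B^{-1}(x_i))\big)\Big)
$$
is obtained by the computation just described, a rescaling of monomials, and Lemma~\ref{lem:window}(ii). Thus $T_I$ costs $\soft(Ln^{d-1})$ in both cases, and $U$ is found at cost $\soft(n^d)$.

Finally, replace $\Psi$ by $\Psi\exp U$, and replace $R$ by
$$
R+D^{\rm res}\,,\qquad\text{respectively}\qquad\log\big(\exp(D^{\rm res})\exp R\big)\,.
$$
The new $R$ belongs to $\g$ and commutes with $S$, respectively $\Lambda$. These updates cost $\soft(n^d)$ by Theorems~\ref{theor:calculus} and~\ref{theor:log}. By~\eqref{eq:step} and~\eqref{eq:homol}, formula~\eqref{eq:normal} now holds with $2M$ in place of $N$.
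\end{proof}

\begin{corol}\label{cor:PD}
Let a vector field or an automorphism be given modulo $\m^n$, together with the eigenvalues of its linear part, and suppose that they lie in $k$. A Poincar\'e--Dulac normal form, a normalizing automorphism and its inverse, and the Jordan decomposition can be computed modulo $\m^n$ at cost $\soft(n^d)$.
\end{corol}

\begin{proof}
Use~\eqref{eq:triang}, and apply Theorem~\ref{theor:normal} with $N=2dn$ and with $\g$ the algebra of all positive vector fields. On $\OO/\m^n$, the operator $R$ is nilpotent and commutes with $S$, respectively $\Lambda$. So the semisimple part is $\Psi S\Psi^{-1}$, respectively $\Psi\Lambda\Psi^{-1}$. It is computed by Lemma~\ref{lem:comp}, as are $\Psi^{-1}$ and the nilpotent or unipotent part.
\end{proof}

\begin{corol}\label{cor:Birkhoff}
Let the variables be canonical coordinates $p_i,q_i$, and let $H\in H_2+\m^3$ be given modulo $\m^n$, where $H_2=\sum\lambda_ip_iq_i$ with arbitrary $\lambda_i\in k$. At cost $\soft(n^d)$ one can compute modulo $\m^n$ a symplectic automorphism $\Psi$ and the Hamiltonian $K:=\Psi^{-1}(H)$ such that $\{H_2,K\}\in\m^n$.
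\end{corol}

\begin{proof}
Take all weights equal to $1$, and put $X_f:=\{f,\cdot\,\}$. Apply Theorem~\ref{theor:normal} to $X_H$, with $S=X_{H_2}$, $\g=\{X_f:f\in\m^3\}$, and $N=n$. The automorphism $\Psi\in\exp\g$ preserves the Poisson bracket, so $\Psi^{-1}X_H\Psi=X_K$. Hence $X_{\{H_2,K\}}=[S,X_K]\equiv_n0$. Since $\{H_2,K\}$ has no constant term, it lies in $\m^n$.
\end{proof}

\begin{rmk}
Normal forms extend Corollary~\ref{cor:explog} to other linear parts. In the coordinates of~\eqref{eq:triang}, we have on $\OO/\m^n$
$$
\Phi^t=\Psi\exp(tR)\Lambda^t\Psi^{-1}\,,\qquad t\in\mathbb Z\,.
$$
Thus the $t$-th iterate costs $\soft(n^d)+O(\log(2+|t|))$. The same formula gives an $l$-th root of $\Phi$ at cost $\soft(n^d)$, with $t=1/l$, once we are given a diagonal $l$-th root of $\Lambda$ that commutes with $R$. Over $\mathbb C$, the flow of any vector field is $\Psi\exp(tR)\exp(tS)\Psi^{-1}$. It costs $\soft(n^d)$ once the numbers $\lambda_i$ and $e^{t\lambda_i}$ are given.
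\end{rmk}

\begin{rmk}
If the eigenvalues do not lie in $k$, one can work in a given splitting field. Its degree is at most $d!$, so this changes the cost by a constant factor. All our bounds count field operations for fixed $d$. We make no claim about the bit size of the coefficients, or about the case when $d$ grows with $n$.
\end{rmk}

\end{document}
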